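\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\go}{G^{(0)}}
\newcommand{\red}{\operatorname{r}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dDD}{\delta_{\operatorname{DD}}}

\begin{document}
\title[A universal relation for Fell algebras]{A universal equivalence relation for\\ the Fell algebras with a given spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the spectrum of a Fell algebra. We construct an open surjection $\psi:Y\to X$ such that every Fell algebra with spectrum $X$ is Morita equivalent over $X$ to the twisted groupoid algebra $C^*(R(\psi),\sigma)$ of a continuous $2$-cocycle $\sigma$, unique up to a coboundary. No separability is assumed. If $X$ is second-countable, then $R(\psi)$ has dimension at most one, and its twisted algebras are, up to isomorphism, exactly the separable stable Fell algebras with spectrum $X$. This extends a theorem of Clark, an Huef and Raeburn from the trivial Dixmier-Douady class to all classes. We also remove second countability from their description of the principal groupoids with Fell $C^*$-algebras, and identify the invariant of an Huef, Kumjian and Sims with the classical one for continuous-trace algebras. Cocycles on the relations of local homeomorphisms give only the \v{C}ech classes, and we exhibit a Fell algebra which they miss.
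\end{abstract}

\subjclass[2020]{46L55, 46L35}
\keywords{Fell algebra; Dixmier-Douady invariant; groupoid $C^*$-algebra; continuous cocycle; open map}
\maketitle

\section{Introduction}

A $C^*$-algebra $A$ is a \emph{Fell algebra} if $\hat A$ is covered by open sets, on each of which some positive element of $A$ is represented by rank-one projections. The Fell algebras with Hausdorff spectrum are the continuous-trace algebras \cite[\S4.5]{D}. An Huef, Kumjian and Sims \cite{HKS} classified separable Fell algebras up to Morita equivalence by an element $\delta(A)$ of the sheaf cohomology group $H^2(\hat A,\cS)$, where $\cS$ is the sheaf of continuous circle-valued functions.

Clark, an Huef and Raeburn \cite{CHR} modelled Fell algebras on the equivalence relations $R(\psi)=\{(y,z):\psi(y)=\psi(z)\}$ of quotient maps. Building on \cite{AS,C}, they showed that a second-countable principal groupoid $G$ has a Fell $C^*$-algebra exactly when it is such a relation, and that $C^*(G,\sigma)$ is then a Fell algebra for every continuous $2$-cocycle $\sigma$ \cite[Theorem~5.1 and Corollary~5.2]{CHR}. They also showed that the untwisted algebras of local homeomorphisms represent exactly the Morita classes with $\delta(A)=0$ \cite[Theorem~6.1]{CHR}. Their original aims were to describe the whole invariant by cocycles and to compare it with the classical invariant $\dDD$. In \cite[\S7.3]{CHR} they explain how the lack of locally finite covers of $\hat A$ stood in the way.

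Here we achieve both aims. Our main result, Theorem~\ref{main}, gives for each possible spectrum $X$ a \emph{single} open surjection $\psi:Y\to X$ for which $\sigma\mapsto C^*(R(\psi),\sigma)$ and $\delta$ induce bijections
\[
H^2(R(\psi),\T)\longrightarrow
\frac{\{\text{Fell algebras with spectrum $X$}\}}{\text{Morita equivalence over $X$}}
\longrightarrow H^2(X,\cS),
\]
whose composite is a group isomorphism. The group on the left consists of globally defined continuous cocycles modulo coboundaries. The theorem needs no countability hypothesis. For separable stable algebras it holds with isomorphism in place of Morita equivalence, and $R(\psi)$ then has dimension at most one, even if $X$ is infinite-dimensional.

In the closest earlier results, the groupoid changes with the algebra. Raeburn and Taylor \cite{RT} realised each class on a paracompact Hausdorff space by a cocycle on the relation of a suitable open cover. For non-Hausdorff spectra, \cite{HKS} uses twists, whose underlying circle bundles may be nontrivial. The description of the Brauer group in \cite{KMRW} uses twists over all the groupoids equivalent to a given one. We can fix the groupoid and dispense with the bundles because we replace open covers by open maps which raise dimension.

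We fix conventions in \S\ref{sec-back}, and construct these maps in \S\ref{sec-top}. In \S\ref{sec-pres} we analyse the twisted algebras of $R(\psi)$. In \S\ref{sec-fell} we recover a twist from the intertwiners between irreducible representations. This yields a short proof that the characterisation of principal groupoids in \cite{CHR} holds without second countability, for every twist, and for both the full and the reduced algebra (Theorem~\ref{principal}).

In \S\ref{sec-DD} we define $\delta(A)$ for all Fell algebras. We show that it equals $\dDD(A)$ whenever the latter is defined, and that up to a sign convention it is the invariant of \cite{HKS}. This answers the question in \cite[Remark~7.10]{HKS}; the two invariants were known to vanish together \cite[Corollary~6.3]{CHR}. In \S\ref{sec-main} we prove the main theorem, and determine which Fell algebras come from cocycles when $\psi$ is required to be a local homeomorphism. The examples in \S\ref{sec-ex} show that local homeomorphisms do not suffice, and that the dimension bound and the stability hypothesis are sharp.

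\section{Notation and background}\label{sec-back}

We call a space $X$ \emph{admissible} if it is locally Hausdorff and each point has a neighbourhood base of compact sets. Spectra of Fell algebras are admissible \cite[Lemma~3.2]{CHR}. A \emph{chart} is a Hausdorff open subset, and an \emph{atlas} $\cU=\{U_i\}$ is a cover by charts; we put $U_{ij}=U_i\cap U_j$. When we say that $A$ has spectrum $X$, we have fixed a homeomorphism $x\mapsto[\pi_x]$ of $X$ onto $\hat A$. An isomorphism or Morita equivalence is \emph{over $X$} if it induces the identity on $X$.

Line bundles are complex, Hermitian and locally trivial, and a \emph{unit section} is a continuous section of norm one. A \emph{twist} over a topological groupoid $G$ is a line bundle $L$ over $G$ with a continuous, associative, bilinear product $L_\alpha\times L_\beta\to L_{\alpha\beta}$ such that $|vw|=|v||w|$. The fibres over units are canonically $\C$, and there is an involution $L_\alpha\to L_{\alpha^{-1}}$ with $v^*v=|v|^2$. A continuous normalised $2$-cocycle $\sigma$ gives the twist $L_\sigma=G\times\C$ with $(\alpha,a)(\beta,b)=(\alpha\beta,\sigma(\alpha,\beta)ab)$. A twist is isomorphic to some $L_\sigma$ if and only if its line bundle is trivial: a unit section $t$ can be normalised to $\gamma\mapsto t(\gamma)t(s(\gamma))^{-1}$, and then $t(\alpha)t(\beta)=\sigma(\alpha,\beta)t(\alpha\beta)$ defines $\sigma$. Moreover, $L_\sigma\cong L_\tau$ if and only if $\sigma$ and $\tau$ have the same class in the continuous cohomology group $H^2(G,\T)$ of \cite{Ren}.

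Suppose that $G$ is locally compact and Hausdorff with a Haar system, and let $\lambda_u$ be the right-invariant measures on $G_u=s^{-1}(u)$. The continuous compactly supported sections of $L$ form a $*$-algebra $C_c(G;L)$ with
\[
(f*g)(\alpha)=\int f(\alpha\beta^{-1})g(\beta)\,d\lambda_{s(\alpha)}(\beta),\qquad f^*(\alpha)=f(\alpha^{-1})^*.
\]
Convolution defines a representation $\Ind_u$ on $H_u=L^2(G_u,\lambda_u;L)$. The reduced algebra $C^*_{\red}(G;L)$ is the completion for $\|f\|_{\red}=\sup_u\|\Ind_u(f)\|$. The full algebra $C^*(G;L)$ is the completion for the largest $C^*$-norm dominated by
\[
\|f\|_I=\sup_u\max\Big\{\int|f|\,d\lambda_u,\int|f^*|\,d\lambda_u\Big\}.
\]
We write $C^*(G,\sigma)$ for $C^*(G;L_\sigma)$.

The sections $u\mapsto f_u:=f|_{G_u}$ generate a continuous field of Hilbert spaces $(H_u)$, and $\Ind_u(g)f_u=(g*f)_u$. For $v\in L_\gamma$, the formula $(T_v\xi)(\alpha\gamma)=\xi(\alpha)v$ defines an intertwiner $T_v:H_{r(\gamma)}\to H_{s(\gamma)}$. It is unitary when $|v|=1$, and
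\begin{equation}\label{coeff}
\big(T_vf_{r(\gamma)}\,\big|\,g_{s(\gamma)}\big)=\int g(\alpha\gamma)^*f(\alpha)v\,d\lambda_{r(\gamma)}(\alpha)=(g^**f)(\gamma^{-1})\,v.
\end{equation}

\section{Topological preliminaries}\label{sec-top}

We use four standard facts about covering dimension; see \cite[Chapter~3]{E}.
\begin{enumerate}
\item[(D1)] A compact Hausdorff space $K$ has $\dim K\le1$ if and only if every continuous map from a closed subset of $K$ to $\T$ extends continuously to $K$.
\item[(D2)] If a continuous map $K'\to K$ of compact Hausdorff spaces has totally disconnected fibres, then $\dim K'\le\dim K$.
\item[(D3)] Passing to a closed subset of a normal space does not increase dimension. A $\sigma$-compact, locally compact Hausdorff space has dimension at most one if all its compact subsets do.
\item[(D4)] If $Z$ is paracompact Hausdorff and $\dim Z\le1$, then every open cover has an open refinement in which no three distinct members meet. Hence $\check H^2(Z,\Z)=0$, and every line bundle over $Z$ is trivial.
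\end{enumerate}

An \emph{averaging map} is a proper continuous surjection $p:Z'\to Z$ of locally compact Hausdorff spaces, together with Radon probability measures $\nu_z$ with support $p^{-1}(z)$, such that $z\mapsto\nu_z(f)$ is continuous for $f\in C_c(Z')$. The circle bundle of a line bundle is an example.

\begin{lemma}\label{averaging}
\begin{enumerate}
\item[(a)] Averaging maps are closed under composition, pull-back along continuous maps of locally compact Hausdorff spaces, and arbitrary fibre products over a common base. If $K_{n+1}\to K_n$ are averaging maps of compact spaces, then so is $\varprojlim K_n\to K_0$.
\item[(b)] If $W$ is open in $Z$, then every averaging map onto $W$ is the restriction over $W$ of an averaging map onto $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use iterated integrals, the given measures, product measures and projective limits of measures, respectively. Fibre products are proper by Tychonoff's theorem. In each case a basic open set which meets a fibre has positive measure in that fibre. Continuity is immediate for composites. In the other cases we may work over a compact subset of the base, where the Stone-Weierstrass theorem reduces it to finite products of functions of one coordinate.

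For (b), an averaging map $W'\to W$ extends to an averaging map $(W')^+\to W^+$ of one-point compactifications, with the point mass over $\infty$. Pull this back along the continuous map $Z\to W^+$ which fixes $W$ and sends $Z\setminus W$ to $\infty$.
\end{proof}

Pasynkov showed that compact spaces are open images of one-dimensional ones under maps with zero-dimensional fibres \cite{P}. We need a version with measures, and we prove it directly.

\begin{prop}\label{resolution}
Let $Z$ be $\sigma$-compact, locally compact and Hausdorff. Then there is an averaging map $Z'\to Z$ with totally disconnected fibres such that $\dim Z'\le1$. If $Z$ is second-countable, then $Z'$ can be chosen second-countable.
\end{prop}

The proof rests on a known property of the space $\mathcal F$ of nonempty finite subsets of $\T$ with the Hausdorff metric (compare \cite{B,CN}). Let $D$ be the closed unit disc.

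\begin{lemma}\label{disc}
There is a continuous map $F:D\to\mathcal F$ with $F(z)=\{z\}$ for $z\in\T$. The projection of $D'=\{(z,w)\in D\times\T:w\in F(z)\}$ onto $D$ is an averaging map.
\end{lemma}

\begin{proof}
Put $e(s)=\exp(2\pi is)$, and consider the loops $\ell(s)=\{e(s)\}$ and $\ell_k(s)=\{e(ks),1\}$ based at $\{1\}$. With $a(s)=\min(2s,1)$ and $b(s)=\max(2s-1,0)$, the formula
\[
(s,t)\mapsto\big\{e\big((1-t)s+ta(s)\big),\ e\big((1-t)s+tb(s)\big)\big\}
\]
is a based homotopy from $\ell$ to $\ell_2$. Adjoining the point $1$ throughout gives a based homotopy from $\ell_1$ to $\ell_2$. Since $\ell_2$ is $\ell_1$ traversed twice, $[\ell]=[\ell_1]=[\ell_1]^2$ in $\pi_1(\mathcal F)$. So $\ell$ is null-homotopic, and $F$ exists.

The set $D'$ is closed because $F$ is continuous. Let $\nu_z$ be the image of Haar measure on $\T$ under the map taking a point to the nearest point of $F(z)$; this map is well defined off a finite set. Every point of $F(z)$ has positive mass, and $z\mapsto\nu_z$ is weak-$*$ continuous by dominated convergence.
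\end{proof}

\begin{proof}[Proof of Proposition~\ref{resolution}]
Define $\theta:\C\to D$ by $\theta(z)=2z/\max(1,2|z|)$, and put $K_0=Z^+$. Given $K_n$, choose a dense subset $\Phi_n$ of $C(K_n)$, countable if $K_n$ is metrisable, and set
\[
K_{n+1}=\big\{(x,(w_f))\in K_n\times\T^{\Phi_n}:w_f\in F(\theta(f(x)))\text{ for all }f\in\Phi_n\big\}.
\]
This is a fibre product of pull-backs of $D'\to D$. By Lemma~\ref{averaging}, $K:=\varprojlim K_n\to K_0$ is an averaging map. On a connected subset of a fibre, all the coordinates $w_f$ are constant, by induction on $n$. So the fibres are totally disconnected. If $Z$ is second-countable, then $K$ is metrisable.

Let $C\subset K$ be closed and $g:C\to\T$ continuous. The Tietze and Stone-Weierstrass theorems give $n$ and $f\in\Phi_n$ with $|f-g|<1/2$ on $C$. On $C$ we then have $|f|>1/2$, so $w_f=f/|f|$, and $g\overline{w_f}$ has positive real part. Thus $g=w_f\exp(ih)$ for a continuous real function $h$ on $C$. Extending $h$ to $K$ extends $g$, and $\dim K\le1$ by (D1). The inverse image $Z'$ of $Z$ in $K$ is $\sigma$-compact, so $\dim Z'\le1$ by (D3).
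\end{proof}

\section{The groupoid associated to a presentation}\label{sec-pres}

Let $X$ be admissible. A \emph{presentation} of $X$ is a continuous surjection $\psi:Y\to X$ from a locally compact Hausdorff space, together with Radon measures $\mu_x$ with support $\psi^{-1}(x)$, such that $x\mapsto\mu_x(f)$ is continuous on $U$ whenever $U$ is a chart and $f\in C_c(\psi^{-1}(U))$. The sets $\{x\in U:\mu_x(f)>0\}$ for $f\ge0$ show that $\psi$ is open. A surjective local homeomorphism from a locally compact Hausdorff space, with counting measures, is a presentation. So are the disjoint union of two presentations and the composite of a presentation with an averaging map.

For each chart $U$, the part $R(\psi)|_U$ of $R(\psi)$ over $U$ is open in $R(\psi)$ and closed in $\psi^{-1}(U)\times\psi^{-1}(U)$. Hence $R(\psi)$ is locally compact and Hausdorff. The measures $\lambda_y=\mu_{\psi(y)}\times\delta_y$ form a right Haar system: a partition of unity reduces continuity to functions in $C_c(R(\psi)|_U)$, and these can be approximated by sums of products of functions of one variable. For an atlas $\cU$, we write $R(\cU)$ for the relation of $\bigsqcup U_i\to X$. A twist $M$ over $R(\cU)$ consists of line bundles $M_{ij}$ over $U_{ij}$ with associative products $M_{ij}\times M_{jk}\to M_{ik}$. We call it an \emph{atlas twist}.

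For second-countable $Y$, the next result is essentially contained in \cite{MW,CH}.

\begin{prop}\label{structure}
Let $\psi:Y\to X$ be a presentation and $L$ a twist over $R(\psi)$. Then $C^*(R(\psi);L)=C^*_{\red}(R(\psi);L)$ is a Fell algebra, and $y\mapsto[\Ind_y]$ induces a homeomorphism of $X$ onto its spectrum.
\end{prop}

\begin{proof}
Let $A$ be the reduced algebra. The class of $\Ind_y$ depends only on $x=\psi(y)$, and we write $\pi_x$ for a representative. The operator $\pi_x(f)$ has kernel $f|_{\psi^{-1}(x)\times\psi^{-1}(x)}$, and all continuous compactly supported kernels occur. So $\pi_x(A)$ is the algebra of compact operators. The map $x\mapsto[\pi_x]$ is continuous because $\psi$ is open and the functions $y\mapsto\|\Ind_y(a)f_y\|$ are continuous.

The $*$-ideals $C_c(R(\psi)|_U;L)$, for charts $U$, span $C_c(R(\psi);L)$. Let $I_U$ be the closure in $A$ of such an ideal; then $\pi_x(I_U)\ne0$ if and only if $x\in U$. For $f\in C_c(R(\psi)|_U;L)$, the function
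\begin{equation}\label{trace}
x\mapsto\tr\pi_x(f^**f)=\int(f^**f)(y,y)\,d\mu_x(y)
\end{equation}
is continuous on $U$. Hence $\|\pi_x(f)\|=\inf_n\big(\tr\pi_x((f^**f)^{2n})\big)^{1/4n}$ is upper semicontinuous on $U$.

The algebra $C_0(U)$ acts centrally and nondegenerately on $I_U$. So each irreducible representation $\rho$ of $I_U$ determines a point $x\in U$, depending continuously on $[\rho]$, such that $\rho(\phi f)=\phi(x)\rho(f)$ for $\phi\in C_0(U)$. Shrinking the support of $\phi$ to $x$ gives $\|\rho(f)\|\le\|\pi_x(f)\|$, so $\rho$ is equivalent to $\pi_x$. Thus $x\mapsto[\pi_x]$ is a homeomorphism of $U$ onto $\hat I_U$, and $I_U$ has continuous trace by \eqref{trace}. The open sets $\hat I_U$ cover $\hat A$, so $A$ is a Fell algebra with spectrum $X$.

To compare the norms, take $f$ as above, supported in $C\times C$ for a compact set $C\subset\psi^{-1}(U)$. Then $m=\sup_x\mu_x(C)$ is finite. The section $(f^**f)^{n+1}=f^**(f*f^*)^n*f$ is supported in $C\times C$, and by \eqref{coeff} it is bounded by $m\|f\|_\infty^2\|f\|_{\red}^{2n}$. Therefore the full norm satisfies
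\[
\|f\|^{2n+2}\le\|(f^**f)^{n+1}\|_I\le m^2\|f\|_\infty^2\|f\|_{\red}^{2n}
\]
for all $n$, and $\|f\|=\|f\|_{\red}$. So the kernel of $C^*(R(\psi);L)\to A$ annihilates a family of ideals with dense span, and is zero.
\end{proof}

Let $\psi_1,\psi_2$ be presentations of $X$. Twists $L_k$ over $R(\psi_k)$ are \emph{linked} if both are restrictions of one twist over $R(\psi_1\sqcup\psi_2)$. This is the usual equivalence of twists (compare \cite{K1,HKS}), known for bundle gerbes as stable isomorphism \cite{MS}. If $p:Y_1\to Y_2$ is continuous and $\psi_2\circ p=\psi_1$, then $L_2$ is linked to its pull-back $p^*L_2$: pull back along $p\sqcup\mathrm{id}:Y_1\sqcup Y_2\to Y_2$.

\begin{lemma}\label{linkMorita}
The $C^*$-algebras of linked twists are Morita equivalent over $X$.
\end{lemma}

\begin{proof}
The characteristic functions of $Y_1$ and $Y_2$ are complementary multiplier projections of the algebra of the linking twist. Compressing the representations $\Ind_y$ shows that the corners are the two reduced algebras. No $\pi_x$ vanishes on either corner, so both are full, and the induced map of spectra is the identity on $X$.
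\end{proof}

\begin{lemma}\label{glue}
Let $\psi:Y\to X$ be a presentation with $Y$ paracompact and $\dim Y\le1$. Then every atlas twist $M$ is linked to a twist over $R(\psi)$.
\end{lemma}

\begin{proof}
By (D4), $Y$ has an open cover $\{W_a\}$, no three of whose members meet, with $\overline{W_a}\subset\psi^{-1}(U_{i(a)})$. For $a\ne b$, the bundle $\psi^*M_{i(a)i(b)}$ is trivial on $\overline{W_a}\cap\overline{W_b}$ by (D3) and (D4). Choose unit sections $t_{ab}$ over $W_a\cap W_b$ with $t_{ba}=t_{ab}^*$, and put $t_{aa}=1$. Then $t_{ab}t_{bc}=t_{ac}$ wherever both sides are defined, since two of the indices must agree.

Adjoin the pieces $U_i$ of $\bigsqcup U_i$, each with its own label $i$, to obtain a cover $\{W_a\}$ of $Y\sqcup\bigsqcup U_i$. Let $\chi$ be the map from this space to $X$. Over $(W_a\times W_b)\cap R(\chi)$, take the line bundle with fibre $M_{i(a)i(b)}(\chi(y))$ at $(y,z)$. Glue it to the bundle indexed by $(a',b')$ using
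\[
m\mapsto t_{a'a}(y)\,m\,t_{bb'}(z).
\]
The identities $t_{ab}t_{bc}=t_{ac}$ show that these identifications are consistent and respect the products. We obtain a twist over $R(\chi)$ which restricts to $M$.
\end{proof}

\section{Principal groupoids and Fell's condition}\label{sec-fell}

Let $A$ be a Fell algebra. A \emph{field of irreducible representations} of $A$ over a space $Z$ is a continuous field of Hilbert spaces $(H_z)$, with irreducible representations $\rho_z$ of $A$ on $H_z$, such that each $a\in A$ preserves the continuous sections. The map $\kappa:z\mapsto[\rho_z]$ is then continuous. For $(y,z)\in R(\kappa)$, let $N_{(y,z)}$ be the one-dimensional space of intertwiners $H_y\to H_z$, and define products by $ST=T\circ S$. Call a local section $T$ \emph{continuous} if $(y,z)\mapsto(T(y,z)\xi(y)\,|\,\eta(z))$ is continuous for all continuous $\xi,\eta$. For bounded $T$ it suffices to test sections which generate the field. This construction is a variant of Renault's dual groupoid \cite{Ren2}.

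\begin{lemma}\label{intertwiner}
With these continuous sections, $N$ is a twist over $R(\kappa)$.
\end{lemma}

\begin{proof}
Fix $(y_0,z_0)\in R(\kappa)$, and choose $p\in A$ which is represented by rank-one projections near $\kappa(y_0)$. Applying $p$ to continuous sections and normalising, we find continuous unit vectors $\xi_0(y)\in\rho_y(p)H_y$ near $y_0$ and $\eta_0(z)\in\rho_z(p)H_z$ near $z_0$. For $(y,z)\in R(\kappa)$ near $(y_0,z_0)$, exactly one unitary intertwiner $T(y,z)$ takes $\xi_0(y)$ to $\eta_0(z)$. For $a\in A$,
\[
\big(T(y,z)\rho_y(a)\xi_0(y)\,\big|\,\eta(z)\big)=\big(\rho_z(a)\eta_0(z)\,\big|\,\eta(z)\big)
\]
is continuous. Given a continuous section $\xi$, a point $y_1$ and $\epsilon>0$, irreducibility provides $a$ with $\|\xi(y)-\rho_y(a)\xi_0(y)\|<\epsilon$ at $y_1$, and hence near $y_1$. So $T$ is continuous. Any other continuous section $T'$ is $T$ times the continuous function $(T'\xi_0\,|\,\eta_0)$, so $N$ is a line bundle. Near a composable pair $(y_0,z_0),(z_0,w_0)$, use the same $p$ and the same vectors near $z_0$ for both factors. The resulting sections satisfy $T(y,z)T(z,w)=T(y,w)$, so the product is continuous.
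\end{proof}

We call $N$ the \emph{intertwiner twist} of the field. For second-countable $G$, the equivalence of (a) and (b) below follows from \cite{CH} and \cite[Proposition~4.5]{CHR}.

\begin{thm}\label{principal}
Let $G$ be a locally compact, Hausdorff and principal groupoid with a Haar system, let $q:\go\to\go/G$ be the quotient map, and let $L$ be a twist over $G$. The following are equivalent:
\begin{enumerate}
\item[(a)] $r\times s$ is a topological isomorphism of $G$ onto $R(q)$;
\item[(b)] $C^*(G;L)$ is a Fell algebra;
\item[(c)] $C^*_{\red}(G;L)$ is a Fell algebra.
\end{enumerate}
When they hold, $\go/G$ is admissible, $q$ is a presentation, and the two algebras coincide.
\end{thm}

\begin{proof}
Assume (a). The locally compact set $R(q)$ is locally closed in $\go\times\go$, so each unit has an open neighbourhood $W$ such that $R(q)\cap(W\times W)$ is closed in $W\times W$. The Haar system makes $r$ and $q$ open. Hence $q(W)$ is Hausdorff and $\go/G$ is admissible. By invariance, $\lambda_y=\mu_{q(y)}\times\delta_y$ for measures $\mu_x$ with support $q^{-1}(x)$. If $U$ is a chart and $f,\phi\in C_c(q^{-1}(U))$, then $(z,y)\mapsto f(z)\phi(y)$ belongs to $C_c(R(q))$, so $y\mapsto\mu_{q(y)}(f)\phi(y)$ is continuous. Thus $q$ is a presentation, and Proposition~\ref{structure} gives (b) and the last assertion. Quotients of Fell algebras are Fell algebras, so (b) implies (c).

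Assume (c). We first check that each $\Ind_u$ is irreducible. Take $\xi,\eta\in C_c(G_u;L)$ supported in a compact set $C$. Since $G$ is principal, $(\alpha,\beta)\mapsto\alpha\beta^{-1}$ embeds $C\times C$ in $G$. So some $f\in C_c(G;L)$ satisfies $f(\alpha\beta^{-1})=\xi(\alpha)\eta(\beta)^*$ for $\alpha,\beta\in C$. Let $\phi$ decrease through the $[0,1]$-valued functions in $C_c(\go)$ which equal $1$ on $r(C)$. As $r$ is injective on $G_u$, the functions $\phi\circ r$ eventually vanish on each compact subset of $G_u\setminus C$. So, as operators on $H_u$, they converge strongly to $1_C$. Hence $\Ind_u((\phi\circ r)f(\phi\circ s))$ converges strongly to $(\,\cdot\,|\,\eta)\xi$, and $\Ind_u$ is irreducible.

Now let $O$ be an open neighbourhood of $\gamma\in G$, and put $(y,z)=(r(\gamma),s(\gamma))$. Choose open neighbourhoods $O_1$ of $y$ and $O_2$ of $\gamma$ in $G$ with $O_1^{-1}O_2\subset O$, and a unit vector $v\in L_\gamma$. Take a nonzero $\xi\in C_c(G_y;L)$ supported in $O_1\cap O_2\gamma^{-1}$. Extend $\xi$ and $T_v\xi$ to sections $f,g\in C_c(G;L)$ supported in $O_1$ and $O_2$, respectively.

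Lemma~\ref{intertwiner}, applied to the field $(\Ind_u)$, gives a unit section $T$ of the intertwiner twist near $(y,z)$. If $(y',z')=(r(\gamma'),s(\gamma'))$ lies in its domain, then $T(y',z')=T_{v'}$ for a unit vector $v'\in L_{\gamma'}$, by Schur's lemma. So \eqref{coeff} gives
\[
\big|(T(y',z')f_{y'}\,|\,g_{z'})\big|=\big|(g^**f)(\gamma'^{-1})\big|.
\]
The left side is continuous in $(y',z')$ and nonzero at $(y,z)$. The right side vanishes unless $\gamma'\in O_1^{-1}O_2$. Thus $(r\times s)(O)$ is a neighbourhood of $(y,z)$ in $R(q)$. The continuous bijection $r\times s$ is therefore open, which is (a).
\end{proof}

\begin{prop}\label{Moritalink}
Twists over two presentations of $X$ are linked if and only if their $C^*$-algebras are Morita equivalent over $X$.
\end{prop}

\begin{proof}
One direction is Lemma~\ref{linkMorita}. Put $A_k=C^*(R(\psi_k);L_k)$. By \eqref{coeff}, $v\mapsto T_v$ identifies $L_k$ with the intertwiner twist of the field $(\Ind_y)_{y\in Y_k}$. Let $E$ be an $A_1$--$A_2$ imprimitivity bimodule over $X$. The sections $y\mapsto e\otimes\xi(y)$ make $(E\otimes_{A_2}H_y)_{y\in Y_2}$ a field of irreducible representations of $A_1$, with $\kappa=\psi_2$. The map $T\mapsto1\otimes T$ identifies $L_2$ with its intertwiner twist, since
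\[
\big((1\otimes T)(e\otimes\xi)\,\big|\,e'\otimes\eta\big)=\big(T(\langle e',e\rangle_{A_2}\cdot\xi)\,\big|\,\eta\big).
\]
We now have a field for $A_1$ over $Y_1\sqcup Y_2$, and its intertwiner twist links $L_1$ and $L_2$.
\end{proof}

The separable case of the next result is in \cite{HKS}, and we follow their use of abelian elements.

\begin{prop}\label{atlasmodel}
Every Fell algebra $A$ with spectrum $X$ is Morita equivalent over $X$ to the $C^*$-algebra of an atlas twist.
\end{prop}

\begin{proof}
Suppose that $p\ge0$ is represented by rank-one projections on the spectrum of an ideal $J$. For positive $b\in J$, every $\pi_x(pbp)$ has rank at most one, and we can make it nonzero at any given point of $\hat J$. So there are positive elements $(a_i)_{i\in I}$, of rank at most one everywhere, such that the open sets $U_i=\{x:\pi_x(a_i)\ne0\}$ cover $X$. Let $p_i(x)$ be the range projection of $\pi_x(a_i)$, and put $A_{ij}=\overline{a_iAa_j}$. The hereditary subalgebra $A_{ii}$ is commutative with spectrum $U_i$, so $\cU=\{U_i\}$ is an atlas.

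The Hilbert $C_0(U_i)$-module $\overline{Aa_i}$ gives a field of irreducible representations over $U_i$ with fibres $\pi_x(A)p_i(x)$. Let $M$ be the intertwiner twist of the resulting field over $\bigsqcup U_i$. Then $M_{ij}(x)=p_i(x)\pi_x(A)p_j(x)$, acting by right multiplication. For $b\in A_{ij}$, the section $x\mapsto\pi_x(b)$ of $M_{ij}$ is continuous, because $\eta^*\xi b\in A_{jj}$ for $\xi\in\overline{Aa_i}$ and $\eta\in\overline{Aa_j}$. It vanishes at infinity, because $\{x:\|\pi_x(b)\|\ge\epsilon\}$ is a compact subset of $U_{ij}$ \cite[3.3.7]{D}. Thus $A_{ij}$ is a closed $C_0(U_{ij})$-submodule of $C_0(U_{ij};M_{ij})$ with no common zero, and so is the whole module.

The closed span $B$ of the spaces $A_{ij}\otimes e_{ij}$ is a full hereditary subalgebra of $A\otimes\cK(\ell^2(I))$, and it contains $C_c(R(\cU);M)$ as a dense $*$-subalgebra. Its irreducible representations are the restrictions of $\pi_x\otimes\mathrm{id}$ to the direct sum of the ranges of the $p_i(x)$, and these are the induced representations. Hence $B\cong C^*_{\red}(R(\cU);M)$ over $X$.
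\end{proof}

\section{The Dixmier-Douady invariant}\label{sec-DD}

The next lemma is the standard classification of gerbes (compare \cite{Br,K2}). We prove it because we need an explicit formula which is valid without paracompactness. Refining an atlas twist means pulling it back to a finer atlas.

\begin{lemma}\label{class}
Each atlas twist $M$ has a class $c(M)\in H^2(X,\cS)$, with the following properties.
\begin{enumerate}
\item[(a)] The class is unchanged by refinement, and $c(M\otimes M')=c(M)+c(M')$.
\item[(b)] Every element of $H^2(X,\cS)$ is the class of an atlas twist.
\item[(c)] If $c(M)=0$, then some refinement of $M$ has unit sections $t_{ij}$ with $t_{ij}t_{jk}=t_{ik}$.
\item[(d)] If $M$ has unit sections with $t_{ij}t_{jk}=\overline{\lambda_{ijk}}\,t_{ik}$, then $c(M)$ is the image of $[\lambda_{ijk}]$ under the canonical map $\check H^2(X,\cS)\to H^2(X,\cS)$.
\end{enumerate}
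\end{lemma}

\begin{proof}
Choose an embedding $\iota$ of $\cS$ in an injective sheaf $Q$, written additively, and put $P=Q/\iota(\cS)$. We use the following facts, valid on any space \cite{G}. The sheaf $Q$ has no higher cohomology on open sets, and no higher \v{C}ech cohomology for open covers. The connecting map $H^1(X,P)\to H^2(X,\cS)$ is an isomorphism, and $H^1(X,P)=\check H^1(X,P)$. Under these identifications, the canonical map in (d) takes $[\lambda]$ to the class of $g$ modulo $\iota(\cS)$, where $g$ is any $Q$-valued cochain with $\partial g=\iota(\lambda)$.

The sheaf maps $h_{ij}$ from unit sections of $M_{ij}$ to $Q$ which satisfy
\[
h_{ij}(\lambda m)=h_{ij}(m)-\iota(\lambda)\qquad(\lambda\in\cS)
\]
form a $Q$-torsor on $U_{ij}$, so one exists on all of $U_{ij}$. The expression $h_{ij}(m)+h_{jk}(m')-h_{ik}(mm')$ is independent of $m,m'$ and defines a $Q$-valued $2$-cocycle. Subtracting a $1$-cochain from $h$, we may assume that it vanishes. The image of $h_{ij}(m)$ in $P$ is independent of $m$, and defines a $1$-cocycle $f_{ij}\in P(U_{ij})$. The map $h_{ij}$ identifies the unit sections of $M_{ij}$ with the lifts of $f_{ij}$ to $Q$, and products with sums. Two choices of $h$ differ by a $Q$-valued $1$-cocycle, which is a coboundary. So we may define $c(M)$ to be the image of $[f]$ in $H^2(X,\cS)$.

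Restricting or adding the maps $h$ gives (a). Every element of $H^1(X,P)$ is represented by a cocycle $f$ on an atlas. The sheaves of lifts of the $f_{ij}$ are $\cS$-torsors, and addition makes the associated line bundles a twist; this gives (b). In (c), we can refine until $f_{ij}$ is the image of $k_j-k_i$ for some $k_i\in Q(U_i)$, and then define $t_{ij}$ by $h_{ij}(t_{ij})=k_j-k_i$. In (d), the cochain $g_{ij}=h_{ij}(t_{ij})$ lifts $f$ and satisfies $\partial g=\iota(\lambda)$.
\end{proof}

For a Fell algebra $A$ with spectrum $X$, we define $\delta(A)=c(M)$, where $M$ is any atlas twist whose algebra is Morita equivalent to $A$ over $X$. Such an $M$ exists by Proposition~\ref{atlasmodel}. Two choices are linked by Proposition~\ref{Moritalink}, and both are refinements of the linking twist, so they have the same class. Thus $\delta(A)$ is well defined and invariant under Morita equivalence over $X$.

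\begin{thm}\label{compare}
If $A$ has continuous trace and paracompact spectrum, then $\delta(A)=\dDD(A)$. If $A$ is a separable Fell algebra, then $\delta(A)$ is the invariant of \cite{HKS}, up to a universal sign which depends only on conventions.
\end{thm}

\begin{proof}
Represent $\dDD(A)$ by an alternating cocycle $\lambda$ on a locally finite cover $\cU$. With the conventions of \cite{RW,CHR}, the Raeburn-Taylor algebra $C^*(R(\cU),\overline\lambda)$ has classical invariant $[\lambda]$; see \cite[Theorem~1 and Remark~3]{RT} and \cite[Proposition~5.40]{RW}. It is therefore Morita equivalent to $A$ over $X$ \cite[Theorem~5.29]{RW}, and $\delta(A)=[\lambda]$ by Lemma~\ref{class}(d).

For separable $A$, we can take a countable atlas in Proposition~\ref{atlasmodel}. The invariant of \cite[Definition~7.9]{HKS} is then obtained by applying Kumjian's boundary map $\partial^1$ to the sheaf twist of unit sections of $M$ (or of its conjugate, according to convention). We recall that map from \cite[\S3]{K2}, identifying $R(\cU)$-sheaves with sheaves on $X$ as in \cite{HKS}. Kumjian's cocycle functor becomes the \v{C}ech cocycle functor $Z^1(\cU,\cdot)$. Its first derived functor at $\cS$ is the cokernel of $Z^1(\cU,Q)\to Z^1(\cU,P)$, and this is identified with the group of sheaf twists by sending a cocycle to its sheaves of lifts. For an injective resolution $Q=Q^0\to Q^1\to\cdots$ of $\cS$, the map $\partial^1$ is the connecting map of the exact sequence of complexes
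\[
0\to Q^\bullet(X)\to\textstyle\prod_iQ^\bullet(U_i)\to Z^1(\cU,Q^\bullet)\to0.
\]
Our twist corresponds, up to sign, to the cocycle $f$ in the proof of Lemma~\ref{class}. To compute $\partial^1$, regard $P$ as a subsheaf of $Q^1$, write $f_{ij}=k_j-k_i$ with $k_i\in Q^1(U_i)$, and take the class of the global section of $Q^2$ obtained by gluing the $dk_i$. This is also the formula for the isomorphism $\check H^1(X,P)\to H^2(X,\cS)$, up to the sign convention for connecting maps.
\end{proof}

\section{Fell algebras with arbitrary Dixmier-Douady invariant}\label{sec-main}

\begin{thm}\label{main}
Every admissible space $X$ has a presentation $\psi:Y\to X$, with $Y$ paracompact and $\dim Y\le1$, such that:
\begin{enumerate}
\item[(a)] $[\sigma]\mapsto\delta(C^*(R(\psi),\sigma))$ is a group isomorphism of $H^2(R(\psi),\T)$ onto $H^2(X,\cS)$;
\item[(b)] every Fell algebra with spectrum $X$ is Morita equivalent over $X$ to $C^*(R(\psi),\sigma)$ for exactly one class $[\sigma]\in H^2(R(\psi),\T)$.
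\end{enumerate}
If $X$ is second-countable, we can also arrange that $R(\psi)$ is second-countable, that $\dim R(\psi)\le1$, and that:
\begin{enumerate}
\item[(c)] $[\sigma]\mapsto C^*(R(\psi),\sigma)$ is a bijection of $H^2(R(\psi),\T)$ onto the separable stable Fell algebras with spectrum $X$, modulo isomorphism over $X$.
\end{enumerate}
\end{thm}

We construct $\psi$ first, and deal with uniqueness afterwards.

\begin{prop}\label{existence}
Every admissible space $X$ has a presentation $\psi:Y\to X$, with $Y$ paracompact and $\dim Y\le1$, such that every Fell algebra with spectrum $X$ is Morita equivalent over $X$ to some $C^*(R(\psi),\sigma)$. If $X$ is second-countable, we can arrange that $R(\psi)$ is second-countable, $\dim R(\psi)\le1$, and every $C^*(R(\psi),\sigma)$ is stable.
\end{prop}

\begin{proof}
Choose an atlas $\{U_i\}$ of $\sigma$-compact charts, and averaging maps $Z_i\to U_i$ as in Proposition~\ref{resolution}. They give a presentation $\varphi:Z=\bigsqcup Z_i\to X$, with $Z$ paracompact and $\dim Z\le1$. By Proposition~\ref{atlasmodel} and Lemmas~\ref{glue} and~\ref{linkMorita}, every Fell algebra with spectrum $X$ is Morita equivalent over $X$ to $C^*(R(\varphi);L)$ for some twist $L$. The range map $R(\varphi)\to Z$ has totally disconnected fibres. So (D2) and (D3) show that every $\sigma$-compact open subset of $R(\varphi)$ has dimension at most one, and line bundles over such a subset are trivial.

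Suppose that $X$ is second-countable. Take a countable atlas and second-countable $Z_i$, and repeat each map $Z_i\to U_i$ countably often, so that $Z=Z'\times\N$. Now $R(\varphi)$ is second-countable, hence $\sigma$-compact, and every twist $L$ over it comes from a cocycle. We take $\psi=\varphi$. To prove stability, choose unit sections $e_n$ of the line bundles $y\mapsto L_{((y,n),(y,0))}$ over $Z'$. The maps $v\mapsto e_m(y)^*ve_n(z)$ on $L_{((y,m),(z,n))}$ identify $L$ with the pull-back of its restriction to $Z'\times\{0\}$. So the algebra of $L$ is the tensor product of the algebra of that restriction with $\cK(\ell^2(\N))$.

For general $X$, the sets $Z_j\times_XZ_j$ are $\sigma$-compact and open in $R(\varphi)$, but $Z_i\times_XZ_j$ need not be $\sigma$-compact. We enlarge $Z_i$ in three steps, using Lemma~\ref{averaging}. First, for each $j$, extend $Z_j|_{U_{ij}}\to U_{ij}$ to an averaging map onto $U_i$, and let $V_i\to U_i$ be the fibre product of these maps. The projections are continuous maps
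\[
\theta_{ij}:V_i|_{U_{ij}}\to Z_j
\]
over $X$, and $\theta_{ii}$ is defined on all of $V_i$. Second, for each $j$ and each isomorphism class of line bundles over the open set $V_i|_{U_{ij}}$, extend the corresponding circle bundle to an averaging map onto $V_i$. Let $V_i'\to V_i$ be the fibre product of all these maps. Every line bundle over $V_i|_{U_{ij}}$ becomes trivial over $V_i'|_{U_{ij}}$. Third, $V_i'$ is $\sigma$-compact, being proper over $U_i$, so Proposition~\ref{resolution} gives an averaging map $Y_i\to V_i'$ with $\dim Y_i\le1$.

Let $\psi:Y=\bigsqcup Y_i\to X$ be the resulting presentation, and regard $\theta_{ij}$ as defined on $Y_i|_{U_{ij}}$. The maps $\theta_{ii}$ combine to give $\theta:Y\to Z$. For a twist $L$ over $R(\varphi)$ and $(y,z)\in Y_i\times_XY_j$, multiplication gives
\[
(\theta^*L)_{(y,z)}\cong L_{(\theta_{ii}(y),\theta_{ij}(y))}\otimes L_{(\theta_{ij}(y),\theta_{jj}(z))}.
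\]
The first factor is pulled back from $V_i|_{U_{ij}}$ through $V_i'|_{U_{ij}}$, so it is a trivial line bundle. The second is pulled back from $Z_j\times_XZ_j$, so it is trivial too. The sets $Y_i\times_XY_j$ form an open partition of $R(\psi)$, and hence $\theta^*L\cong L_\sigma$ for some $\sigma$. Since $\theta^*L$ is linked to $L$, Lemma~\ref{linkMorita} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\psi$ from Proposition~\ref{existence}, and put $\Delta([\sigma])=\delta(C^*(R(\psi),\sigma))$. By Propositions~\ref{atlasmodel} and~\ref{Moritalink}, $L_\sigma$ is linked to an atlas twist $M$, and then $\Delta([\sigma])=c(M)$. We may refine $M$ by pulling back the linking twist.

Given $\sigma$ and $\tau$, choose such twists $M$ and $M'$ on a common atlas. The tensor product of the linking twists links $L_{\sigma\tau}$ to $M\otimes M'$. So $\Delta$ is a homomorphism by Lemma~\ref{class}(a). Every class is the invariant of a Fell algebra by Lemma~\ref{class}(b) and Proposition~\ref{structure}, so $\Delta$ is surjective by Proposition~\ref{existence}.

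Suppose that $\Delta([\sigma])=0$. By Lemma~\ref{class}(c), we may assume that $M$ has unit sections with $t_{ij}t_{jk}=t_{ik}$. Let $N$ be the linking twist, and consider the line bundles
\[
\ell_i:y\mapsto N_{(y,(\psi(y),i))}\quad\text{over }\psi^{-1}(U_i).
\]
Right multiplication by the $t_{ij}$ glues them to a line bundle over $Y$, which is trivial by (D4). So there are unit sections $e_i$ of $\ell_i$ with $e_i(y)t_{ij}(\psi(y))=e_j(y)$. For $(y,z)\in R(\psi)$, the vector $t(y,z)=e_i(y)e_i(z)^*$ does not depend on $i$. It defines a unit section of $L_\sigma$ with $t(y,z)t(z,w)=t(y,w)$. Hence $\sigma$ is a coboundary, and (a) is proved.

Existence in (b) is Proposition~\ref{existence}, and uniqueness follows from (a) because $\delta$ is invariant under Morita equivalence over $X$. In (c), the algebras $C^*(R(\psi),\sigma)$ are separable and stable. Morita equivalent separable stable algebras are isomorphic \cite{BGR}. The isomorphism is implemented by a partial isometry in the multiplier algebra of the stabilised linking algebra, so it induces the same map of spectra as the Morita equivalence. Thus (c) follows from (b).
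\end{proof}

\begin{cor}\label{all}
A $C^*$-algebra is a Fell algebra if and only if it is Morita equivalent to $C^*(R(\psi),\sigma)$ for a presentation $\psi$ and a continuous $2$-cocycle $\sigma$. Fell algebras $A,B$ with spectrum $X$ are Morita equivalent over $X$ if and only if $\delta(A)=\delta(B)$. For any presentation $\varphi$ of $X$, we have $\delta(A)=0$ if and only if $A$ is Morita equivalent over $X$ to $C^*(R(\varphi))$.
\end{cor}

\begin{proof}
Morita equivalence preserves the class of Fell algebras \cite[Corollary~14]{HRW}. So the first two statements follow from Proposition~\ref{structure} and Theorem~\ref{main}. For the third, the trivial twist over $R(\varphi)$ is linked to a trivial atlas twist, so $\delta(C^*(R(\varphi)))=0$.
\end{proof}

We call an element of $H^2(X,\cS)$ a \emph{\v{C}ech class} if it lies in the image of $\check H^2(X,\cS)$.

\begin{prop}\label{etale}
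A Fell algebra $A$ with spectrum $X$ is Morita equivalent to $C^*(R(\varphi),\sigma)$, for a local homeomorphism $\varphi$ defined on a locally compact Hausdorff space and a continuous $2$-cocycle $\sigma$, if and only if $\delta(A)$ is a \v{C}ech class. This always holds if $X$ has an atlas of second-countable charts of dimension at most one.
\end{prop}

\begin{proof}
Given such a Morita equivalence, use it to identify the image of $\varphi$ with $X$. Local sections of $\varphi$ over an atlas $\cU$ pull $\sigma$ back to a cocycle on $R(\cU)$, so $\delta(A)$ is a \v{C}ech class by Lemmas~\ref{linkMorita} and~\ref{class}(d). Conversely, suppose that $\delta(A)$ is represented by $\lambda$ on an atlas. Then $t_{ij}t_{jk}=\overline{\lambda_{ijk}}t_{ik}$ defines an atlas twist with trivial line bundles and class $\delta(A)$, and Corollary~\ref{all} applies. Under the last hypothesis, every atlas twist has a refinement whose line bundles are trivial, by (D3) and (D4).
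\end{proof}

\section{Examples}\label{sec-ex}

\subsection{A Fell algebra whose invariant is not a \v{C}ech class}

Let $K$ be the one-point compactification of $W=\N\times S^2$, and let $E$ be the line bundle over $W$ which is the Hopf bundle on each sphere. Glue two copies $U_0,U_1$ of $K$ along $W$ to obtain $X$, and write $\infty_i\in U_i$ for the two points at infinity. Define an atlas twist by taking $M_{00}$ and $M_{11}$ trivial, $M_{01}=E$ and $M_{10}=\overline E$, with products given by the Hermitian pairing. Its algebra
\[
A=\begin{pmatrix}C(K)&C_0(W;E)\\ C_0(W;\overline E)&C(K)\end{pmatrix}
\]
is a separable unital Fell algebra whose irreducible representations have dimension at most two.

\begin{prop}
The class $\delta(A)$ is not a \v{C}ech class, and in particular is nonzero. Every continuous-trace ideal $J$ of $A$ has $\dDD(J)=0$.
\end{prop}

\begin{proof}
If $\delta(A)$ were a \v{C}ech class, then by Propositions~\ref{etale} and~\ref{Moritalink} some twist $N$ would link $M$ to a twist $L_\sigma$ over the relation of a local homeomorphism $\varphi$ onto $X$. Choose continuous sections $s_i$ of $\varphi$ on open neighbourhoods $V_i\subset U_i$ of $\infty_i$. For $x\in V_0\cap V_1$, multiplication gives
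\[
E_x\cong N_{((x,0),s_0(x))}\otimes N_{(s_0(x),s_1(x))}\otimes N_{(s_1(x),(x,1))}.
\]
The outer factors are line bundles over all of $V_0$ and $V_1$, respectively, so they are trivial once we shrink these neighbourhoods. The middle factor is pulled back from $L_\sigma$, so it is trivial. But $V_0\cap V_1$ contains all but finitely many of the spheres, and $E$ is nontrivial on each. This is a contradiction.

A Hausdorff open subset of $X$ cannot contain both $\infty_0$ and $\infty_1$, so $\hat J\subset U_i$ for some $i$. The ideal with spectrum $U_i$ has a full corner $C(K)$. Hence $J$ is Morita equivalent to a commutative algebra, and $\dDD(J)=0$.
\end{proof}

So even for a single algebra, the map in Corollary~\ref{all} cannot always be a local homeomorphism. The charts here have dimension two, so the bound in Proposition~\ref{etale} is sharp. The example also disproves the converse of the first part of \cite[Proposition~6.2]{CHR}. The argument sketched for \cite[Theorem~5.2.8(2)]{S} realises a given class by starting from a \v{C}ech representative. Such a representative need not exist, although the realisation statement itself is correct.

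\subsection{Hausdorff spectra}

Theorem~\ref{main} fails for local homeomorphisms even when $X$ is compact and metrisable. Let $X$ be the one-point compactification of $\N\times S^3$. A local homeomorphism $\varphi$ onto $X$ has a section near $\infty$, and hence over some sphere $\{n\}\times S^3$. For every twist over $R(\varphi)$, the direct summand over that sphere is then Morita equivalent to $C(S^3)$. So algebras with nonzero class on that sphere are missed.

Nor can the dimension of $Y$ be lowered in general. If $\dim Y=0$, then $Y$ has a base of compact open sets, and so does its open image $X$. This already rules out $X=[0,1]$.

\subsection{A Fell algebra with no principal model up to isomorphism}

Stability cannot be omitted from Theorem~\ref{main}(c). The obstruction is familiar from the theory of diagonals; see the appendix to \cite{K1} and \cite{LR}. Let $E$ be a nontrivial complex vector bundle of rank two over $S^4$, and let $A$ be the algebra of continuous sections of $\operatorname{End}E$. Suppose that $A\cong C^*_{\red}(G;L)$ with $G$ principal. By Theorem~\ref{principal}, $G=R(\psi)$ for a presentation $\psi:Y\to S^4$. The irreducible representations are two-dimensional, so each fibre has two points. Since $\psi$ is open and $Y$ is Hausdorff, $\psi$ is a double covering, and so $Y=S^4\sqcup S^4$. The characteristic function of one sheet is a projection in $M(A)=A$ of rank one everywhere. Then $E$ is a sum of two line bundles, and these are trivial over $S^4$, a contradiction.

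\begin{thebibliography}{99}

\bibitem{AS} R.J. Archbold and D.W.B. Somerset, \emph{Transition probabilities and trace functions for $C^*$-algebras}, Math. Scand. \textbf{73} (1993), 81--111.

\bibitem{B} R. Bott, \emph{On the third symmetric potency of $S_1$}, Fund. Math. \textbf{39} (1952), 264--268.

\bibitem{BGR} L.G. Brown, P. Green and M.A. Rieffel, \emph{Stable isomorphism and strong Morita equivalence of $C^*$-algebras}, Pacific J. Math. \textbf{71} (1977), 349--363.

\bibitem{Br} J.-L. Brylinski, \emph{Loop Spaces, Characteristic Classes and Geometric Quantization}, Birkh\"auser, 1993.

\bibitem{C} L.O. Clark, \emph{Classifying the types of principal groupoid $C^*$-algebras}, J. Operator Theory \textbf{57} (2007), 251--266.

\bibitem{CH} L.O. Clark and A. an Huef, \emph{The representation theory of $C^*$-algebras associated to groupoids}, arXiv:1007.2331.

\bibitem{CHR} L.O. Clark, A. an Huef and I. Raeburn, \emph{The equivalence relations of local homeomorphisms and Fell algebras}, arXiv:1207.2540.

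\bibitem{CN} D. Curtis and Nguyen To Nhu, \emph{Hyperspaces of finite subsets which are homeomorphic to $\aleph_0$-dimensional linear metric spaces}, Topology Appl. \textbf{19} (1985), 251--260.

\bibitem{D} J. Dixmier, \emph{$C^*$-Algebras}, North-Holland, 1977.

\bibitem{E} R. Engelking, \emph{Dimension Theory}, North-Holland, 1978.

\bibitem{G} R. Godement, \emph{Topologie alg\'ebrique et th\'eorie des faisceaux}, Hermann, 1958.

\bibitem{HKS} A. an Huef, A. Kumjian and A. Sims, \emph{A Dixmier-Douady theorem for Fell algebras}, J. Funct. Anal. \textbf{260} (2011), 1543--1581; arXiv:1004.1787.

\bibitem{HRW} A. an Huef, I. Raeburn and D.P. Williams, \emph{Properties preserved under Morita equivalence of $C^*$-algebras}, Proc. Amer. Math. Soc. \textbf{135} (2007), 1495--1503.

\bibitem{K1} A. Kumjian, \emph{On $C^*$-diagonals}, Canad. J. Math. \textbf{38} (1986), 969--1008.

\bibitem{K2} A. Kumjian, \emph{On equivariant sheaf cohomology and elementary $C^*$-bundles}, J. Operator Theory \textbf{20} (1988), 207--240.

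\bibitem{KMRW} A. Kumjian, P.S. Muhly, J.N. Renault and D.P. Williams, \emph{The Brauer group of a locally compact groupoid}, Amer. J. Math. \textbf{120} (1998), 901--954.

\bibitem{LR} X. Li and J. Renault, \emph{Cartan subalgebras in $C^*$-algebras. Existence and uniqueness}, Trans. Amer. Math. Soc. \textbf{372} (2019), 1985--2010.

\bibitem{MW} P.S. Muhly and D.P. Williams, \emph{Continuous trace groupoid $C^*$-algebras, II}, Math. Scand. \textbf{70} (1992), 127--145.

\bibitem{MS} M.K. Murray and D. Stevenson, \emph{Bundle gerbes: stable isomorphism and local theory}, J. London Math. Soc. \textbf{62} (2000), 925--937.

\bibitem{P} B.A. Pasynkov, \emph{Partial topological products}, Trudy Moskov. Mat. Obshch. \textbf{13} (1965).

\bibitem{RT} I. Raeburn and J.L. Taylor, \emph{Continuous trace $C^*$-algebras with given Dixmier-Douady class}, J. Austral. Math. Soc. Ser. A \textbf{38} (1985), 394--407.

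\bibitem{RW} I. Raeburn and D.P. Williams, \emph{Morita Equivalence and Continuous-Trace $C^*$-Algebras}, Amer. Math. Soc., 1998.

\bibitem{Ren} J. Renault, \emph{A Groupoid Approach to $C^*$-Algebras}, Lecture Notes in Math. 793, Springer, 1980.

\bibitem{Ren2} J. Renault, \emph{Two applications of the dual groupoid of a $C^*$-algebra}, in Lecture Notes in Math. 1132, Springer, 1985, 434--445.

\bibitem{S} A. Sims, \emph{\'Etale groupoids and their $C^*$-algebras}, arXiv:1710.10897.

\end{thebibliography}
\end{document}
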